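# I-Cut-You-Freeze Redistricting under Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the I-cut-you-freeze protocol, in which two parties alternately propose a map and freeze one district of the other's proposal. Pegden, Procaccia, and Yu showed that the protocol treats the parties symmetrically when there are two kinds of voters whose votes are known. Whether this survives in realistic electorates has remained open. We show that it does, for arbitrary voter heterogeneity and any uncertainty that makes the probability of winning a district Lipschitz in its composition. With finitely many voter types and $N$ districts, moving first is worth $O(\log N)$ seats. The expected seat share converges to the unique solution of a Hamilton–Jacobi equation, and each party secures at least half the square of the share it could obtain by gerrymandering alone. With two voter types and a symmetric unimodal shock, we solve the equation in closed form. Uncertainty then creates an interval of competitive states in which each party receives exactly the average of its best and worst attainable seat shares. Methodologically, we show that proposing a map to an opponent is a problem of cheap talk, in the same sense that drawing a map alone is a problem of Bayesian persuasion.

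*JEL Classification:* C73, D63, D72, D82

## 1. Introduction

Most proposals to curb partisan gerrymandering rely on a neutral authority, such as a court or an independent commission. Such authorities are not always available, and since *Rucho v. Common Cause* (2019) the US federal courts no longer hear partisan gerrymandering claims. An alternative is to have the parties check each other, as in cake cutting. A leading proposal of this kind is the *I-cut-you-freeze* protocol of Pegden, Procaccia, and Yu (2017). One party divides the state into districts. The other freezes one of them, redraws the rest of the state, and hands the map back. Play continues until every district is frozen.

The case for this protocol rests on an idealized electorate in which every voter is a known supporter of one party. With many districts, a party supported by a share $m\le 1/2$ of such voters wins a share $2m^2$ of the seats, whichever party starts. Pegden, Procaccia, and Yu regard the symmetry of this curve as their key conclusion. They expect it to hold more widely, but leave this unproved (see their Remark 2.7 and Section 5).

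The extension is not routine. Their argument reduces each round to a choice between winning and losing a district, with the number of remaining supporters as the only state variable. Actual maps are drawn years before the votes are cast, from many kinds of precincts. A district is then a gamble, and the state variable is the whole distribution of remaining voters.

This paper establishes the symmetry of the protocol, and characterizes its outcome, in this general setting. As in Pegden, Procaccia, and Yu's analysis of seats, the only constraint on districts is equal population. We have four main results.

First, the order of moves is asymptotically irrelevant. With $k$ voter types and $N$ districts, moving first changes a party's expected number of seats by $O(k\log N)$. With an interval of types, the bound is $O(\sqrt{N\log N})$.

Second, the expected seat share converges as $N$ grows. We characterize the limit by a single equation, which balances what a party can secure when it cuts against what it must concede when it freezes.

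Third, a party that would win a share $\alpha$ of the seats by drawing the map alone wins at least $\alpha^2/2$ under the protocol. This holds in every electorate and cannot be improved.

Fourth, we solve the two-type model with a symmetric unimodal shock. With known votes, a minority party always falls short of the *geometric target*, which is the average of its best and worst attainable seat shares. With uncertainty, both parties meet the target exactly on an interval of competitive states.

Our approach starts from the observation that a districting plan splits the distribution of voters in the way that a signal splits a prior (Kolotilin and Wolitzky 2023). A party that draws the map alone cares about its average district, so it solves a Bayesian persuasion problem. A party that cuts for an opponent is held to its worst district, after accounting for the voters that this district uses up. This is the criterion that governs cheap talk with transparent motives (Lipnowski and Ravid 2020). The protocol is thus a sequence of opposing cheap talk problems, linked by shadow prices for voters.

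### 1.1. Related Literature

The closest paper is Pegden, Procaccia, and Yu (2017). Other two-party protocols are studied by Landau, Reid, and Yershov (2009), Tucker-Foltz (2018), Mixon and Villar (2018), Ludden et al. (2023), Liang and Amenta (2024), and Palmer, Schneer, and DeLuca (2024). The geometric target comes from Landau and Su (2014) and Benadè, Procaccia, and Tucker-Foltz (2023). The formal guarantees in this literature mostly treat votes as known. An exception is Bierbrauer and Polborn (2020), who allow aggregate uncertainty and design a different game in which the popular vote winner can secure a majority of seats. We know of no earlier result on I-cut-you-freeze with uncertain votes.

Gerrymandering by a single party under uncertainty is studied by Owen and Grofman (1988), Friedman and Holden (2008), and Kolotilin and Wolitzky (2023). Gul and Pesendorfer (2010) let two parties district separate territories.

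Our convergence proof follows the method of Barles and Souganidis (1991), using the viscosity solutions of Crandall and Lions (1983). Limits of other alternating-move games are studied by Kohn and Serfaty (2006) and Peres et al. (2009). The particular difficulty here is that the available moves change discontinuously when a voter type runs out.

### 1.2. Outline

Section 2 sets up the model, and Section 3 recalls two benchmarks. Section 4 gives the general results. Section 5 solves the two-type case. Section 6 considers the popular vote, and Section 7 concludes. Proofs are in the appendix.

## 2. Model

**Voters and Districts.** There are $k\ge2$ types of perfectly divisible voters. A *population* is a vector $z\in\mathbb R^k_+$. Its size $|z|=\sum_s z_s$ is measured in districts. A *district* is a population of size one, that is, a point $P$ in the simplex $\Delta$. The initial population is $NF$, where $F\in\Delta$. We write $\|\cdot\|$ for the $\ell^1$ norm.

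**Uncertainty.** Party 1 wins district $P$ with probability $U(P)\in[0,1]$, and party 2 wins it otherwise. Our only assumption is that, for some constant $L$,
$$|U(P)-U(Q)|\le L\|P-Q\|\quad\text{for all }P,Q\in\Delta .$$

A leading example is the model of Kolotilin and Wolitzky (2023). A share $\nu(s,r)$ of type-$s$ voters votes for party 1 when the aggregate shock is $r\in\mathbb R$. This share falls smoothly from 1 to 0, with $\partial\nu/\partial r<0$. Party 1 wins $P$ when $r$ is below the cutoff $r^*(P)$ that solves $\sum_sP_s\nu(s,r)=1/2$. If $r$ has a smooth distribution $G$, then $U(P)=G(r^*(P))$ is Lipschitz. Our assumption also allows multidimensional shocks, district-level shocks, and turnout that varies by type.

**The Protocol.** A *cut* of a population $z$ of integer size $n$ is a list of $n$ districts that sum to $z$. In each round, one party proposes a cut of the remaining population, and the other freezes one of its districts. The parties then exchange roles.

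**The Parties' Problem.** Each party maximizes its expected number of seats. Let $V^i(z)$ be party 1's value when party $i$ is about to cut. Then $V^i(0)=0$, and
$$
\begin{aligned}
V^1(z)&=\sup_{\text{cuts of }z}\ \min_j\ \{U(P_j)+V^2(z-P_j)\},\\
V^2(z)&=\inf_{\text{cuts of }z}\ \max_j\ \{U(P_j)+V^1(z-P_j)\}.
\end{aligned}\tag{1}
$$

## 3. Benchmark Cases

### 3.1. One Party Draws the Map

A *splitting* of $F$ is a finite list of districts $P_j$ with weights $\lambda_j>0$ such that $\sum_j\lambda_jP_j=F$. With many districts, a party that controls the map can choose any splitting. Party 1's seat share is therefore
$$\overline U(F)=\max\sum_j\lambda_jU(P_j)\qquad\text{or}\qquad \underline U(F)=\min\sum_j\lambda_jU(P_j),$$
according to whether it or its opponent is in control. These are the concave and convex envelopes of $U$, as in Kamenica and Gentzkow (2011). The geometric target is $(\overline U+\underline U)/2$.

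### 3.2. Known Votes

Suppose that a share $m<1/2$ of the voters supports party 1, the rest support party 2, and there is no uncertainty. Party 1's best seat share is $2m$ and its worst is $0$, so its geometric target is $m$. Under I-cut-you-freeze its seat share converges to $2m^2<m$ (Pegden, Procaccia, and Yu 2017, Theorem 2.3). Here $U$ is a step function, so this case is a limit of our model. We recover the formula in Section 5.

## 4. General Analysis

### 4.1. Does It Matter Who Moves First?

**Proposition 1.** *For every $F\in\Delta$ and $N\ge1$,*
$$|V^1(NF)-V^2(NF)|\le 3+2L+6kL\ln N .$$

To see the idea, note that one round of play reverses the order of moves and removes one district. It therefore suffices to compare games with $n$ and $n+1$ districts and the same first mover. A cut into $n$ districts can be turned into a cut into $n+1$ by duplicating one district and adjusting all of them slightly. If the duplicated district uses no type too intensively, each adjustment is of order $k/n$. A party can thus play either game as if it were the other, at a cost of order $k/n$ per round.

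Proposition 1 yields partisan symmetry in the sense of Grofman and King (2007). Suppose that a permutation $\tau$ of the types exchanges the parties, so that $U(\tau P)=1-U(P)$. Induction on (1) gives $V^1(\tau z)=|z|-V^2(z)$, and hence
$$V^1(NF)+V^1(N\tau F)=N+O(\log N).$$
That is, exchanging the parties' electorates exchanges their seats, even though the same party moves first in both cases.

### 4.2. The Limit Seat Share

Suppose that a voter of type $s$ is worth $p_s$ to party 1 in later rounds. Freezing $P$ then gives party 1 the net payoff $U(P)-p\cdot P$. Define
$$
\begin{aligned}
H^+(F,p)&=\sup_{\text{splittings of }F}\ \min_j\ \{U(P_j)-p\cdot P_j\},\\
H^-(F,p)&=\inf_{\text{splittings of }F}\ \max_j\ \{U(P_j)-p\cdot P_j\},
\end{aligned}
$$
and let $H=H^++H^-$. The function $H^+$ is the quasiconcave envelope of the net payoff, which is the sender's value in Lipnowski and Ravid (2020). The function $H^-$ is the quasiconvex envelope.

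If the prices are the marginal values of voters, the net payoffs from two consecutive rounds should cancel. This suggests that the limit value $w$ satisfies
$$H\big(z/|z|,\nabla w(z)\big)=0,\qquad w(0)=0.\tag{2}$$

Since $w$ may have kinks, we interpret (2) in the viscosity sense. For $z\ne0$, let $T$ be the set of types present in $z$, and call $\mathbb R^T_+$ the *face* of $z$. Prices of types outside $T$ do not affect $H(z/|z|,\cdot)$.

A Lipschitz function $w:\mathbb R^k_+\to\mathbb R$ with $w(0)=0$ is a *subsolution* if $H(z/|z|,\nabla\varphi(z))\ge0$ whenever $z\neq0$, $\varphi$ is $C^1$ near $z$ on its face, and $w-\varphi$ has a local maximum at $z$ on that face. It is a *supersolution* if $H(z/|z|,\nabla\varphi(z))\le0$ at every such local minimum. It is a *solution* if it is both.

**Proposition 2.** *Equation (2) has exactly one solution, and it takes the form $w(z)=|z|\,v(z/|z|)$. For $i=1,2$,*
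$$V^i(NF)/N\to v(F)\quad\text{uniformly in }F\in\Delta .$$
*Moreover, every subsolution lies below $w$, and every supersolution lies above it.*

The function $v$ is the protocol's seats–votes curve for a general electorate. The last part of the proposition lets us bound or compute $v$ by checking a candidate function, without constructing strategies.

### 4.3. A Guarantee for Every Electorate

**Proposition 3.** *For every $F\in\Delta$,*
$$v(F)\ge\tfrac12\,\overline U(F)^2\qquad\text{and}\qquad 1-v(F)\ge\tfrac12\,\big(1-\underline U(F)\big)^2 .$$

Each party thus receives at least half the square of its unilateral seat share. The known-votes benchmark, where $2m^2=(2m)^2/2$, is the worst case. The proof converts the prices that support a party's optimal gerrymander into a subsolution of (2). Such prices are familiar from persuasion duality (Dworczak and Kolotilin 2024).

### 4.4. A Continuum of Types

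The bound in Proposition 1 grows with the number of types. A bound free of $k$ is available when nearby types vote similarly. Let types lie in $[0,1]$, let districts be probability measures on $[0,1]$, and define $V^i$ by (1).

**Proposition 4.** *Suppose that $U$ is $L$-Lipschitz in the Wasserstein-1 distance. Then*
$$|V^1(NF)-V^2(NF)|=O\big((1+L)\sqrt{N\log N}\big),$$
*uniformly over distributions $F$. Moreover, $V^1(NF)/N$ and $V^2(NF)/N$ converge to a common limit that satisfies the bounds in Proposition 3.*

## 5. Two Voter Types

We now add uncertainty to the electorate of Section 3.2, as in Owen and Grofman (1988). Identify a district with the share $x$ of its voters who lean toward party 1, and let $m$ be the statewide share. Assume that $U:[0,1]\to[0,1]$ is continuously differentiable, is strictly convex on $[0,1/2]$, and satisfies $U(1-x)=1-U(x)$. These conditions describe a symmetric unimodal shock. An affine rescaling lets us take $U(0)=0$.

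Let $c=\max_{0<x\le 1}U(x)/x$. The maximum is attained at a unique point, which we write as $1-\mu$. We have $0<\mu<1/2$ and $1<c<2$.

**Proposition 5.** *The limit seat share satisfies $v(1-m)=1-v(m)$ and $v(0)=0$, and*
$$
v(m)=\begin{cases}
\dfrac12+c\Big(m-\dfrac12\Big), & \mu\le m\le1-\mu,\\[3mm]
m^2\Big(\dfrac{v(\mu)}{\mu^2}+\displaystyle\int_m^\mu\frac{U(x)}{x^3}\,dx\Big), & 0<m<\mu .
\end{cases}
$$
*It equals the geometric target on $[\mu,1-\mu]$ and lies strictly below the target on $(0,\mu)$.*

The two regimes differ in how the stronger party cuts. In a competitive state, each party proposes its own optimal gerrymander. Party 1 offers districts at $0$ and $1-\mu$, and party 2 offers districts at $\mu$ and $1$. Both plans value a supporter at the same price $c$. At this price the freezer is indifferent among the districts on offer, so the right to freeze is worth nothing, and the outcome is the average of the two gerrymanders.

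In a lopsided state, the stronger party instead proposes identical districts. The weaker party still packs its opponents, but the packed districts are the ones that get frozen. It recovers ground only as its share of the remaining voters rises.

The competitive interval exists because of uncertainty. As $U$ approaches a step at $1/2$, we have $\mu\to1/2$, and $v(m)\to2m^2$ for $m<1/2$. Since $\overline U(m)\to2m$, this also shows that Proposition 3 cannot be improved.

For example, let the shock to a district's vote share be normal with a standard deviation of five percentage points. Then $\mu\approx0.41$ and $c\approx1.63$. A party with 45% support would win about 74% of the seats if it drew the map, and about 10% if its opponent did. Under the protocol it wins about 42%.

## 6. Discussion: Does the Popular Vote Winner Prevail?

The results so far concern expected seats. Bierbrauer and Polborn (2020) ask for protection election by election: a party should be able to secure a majority of seats whenever it wins the popular vote. With known votes, I-cut-you-freeze has this property up to rounding (Pegden, Procaccia, and Yu 2017, Corollary 2.5). A short argument extends it to the aggregate-shock example of Section 2, with any number of types and any pattern of swings.

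**Proposition 6.** *In the aggregate-shock model, whichever party moves first, each party has a strategy that wins at least $\lceil N/2\rceil$ districts at every shock at which it wins a strict majority of the statewide vote. The strategy does not depend on $G$.*

This strategy need not maximize expected seats. The protocol therefore gives each party a choice between the expected seat share of Proposition 2 and insurance against losing the legislature while winning the vote.

## 7. Conclusion

The symmetry of I-cut-you-freeze does not depend on known votes or on a two-type electorate. The protocol has a well-defined seats–votes curve in general, and this curve gives each party at least half the square of its unilateral share. In the two-type model, uncertainty brings competitive states exactly to the geometric target.

Three questions remain. We do not know whether the logarithm in Proposition 1 is necessary. Our closed form covers only the symmetric two-type case. Finally, we have imposed no geographic constraints, and it would be valuable to know how compactness requirements change equation (2).

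# Appendix: Proofs

## A. Proofs for Section 4

We begin with a way to transfer a plan from one population to another.

**Lemma 1.** *Let $z=\sum_j\lambda_jP_j$ be a finite sum with $\lambda_j>0$ and $P_j\in\Delta$, and let $z'$ be a population with $|z'|=|z|$. There are districts $P'_j$ with $\sum_j\lambda_jP'_j=z'$ such that:*

1. *If $z'\ge(1-\delta)z$ coordinatewise, then $\|P_j-P'_j\|\le2\delta$ for all $j$.*
2. *$\sum_j\lambda_j\|P_j-P'_j\|=\|z-z'\|$.*
3. *If all $\lambda_j=1$, then $\|P_j-P'_j\|+\|(z-P_j)-(z'-P'_j)\|=\|z-z'\|$ for all $j$.*

*Proof.* Assume $z\ne z'$. Let $a=(z-z')^+$ and $b=(z'-z)^+$. These vectors have disjoint supports and equal size. Define
$$a_{j,s}=P_{j,s}\,a_s/z_s,\qquad b_j=|a_j|\,b/|b|,\qquad P'_j=P_j-a_j+b_j,$$
with $a_{j,s}=0$ if $z_s=0$. Since $a\le z$, each $P'_j$ is a district. Since $\sum_j\lambda_ja_j=a$ and $\sum_j\lambda_jb_j=b$, we have $\sum_j\lambda_jP'_j=z'$.

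Now $\|P_j-P'_j\|=2|a_j|$, which gives part 2. Under the hypothesis of part 1, $a\le\delta z$, so $|a_j|\le\delta$. In part 3, the two remainders differ by $\sum_{l\ne j}(a_l-b_l)$, whose norm is $2|a|-2|a_j|$. ∎

**Lemma 2.** *If $z$ and $z'$ have the same integer size, then $|V^i(z)-V^i(z')|\le L\|z-z'\|$.*

*Proof.* We use induction on the size; size zero is trivial. Given a cut of $z$, Lemma 1 gives a cut of $z'$. By part 3 and the induction hypothesis, corresponding terms in (1) differ by at most $L\|z-z'\|$. The same holds with $z$ and $z'$ exchanged. ∎

**Lemma 3.** *Let $d_n=\sup_{i,F}|V^i((n+1)F)-V^i(nF)|$. Then $d_n\le2+6kL\ln n$ for all $n\ge1$.*

*Proof.* Clearly $d_1\le2$. Fix $n\ge2$ and $F$. Call two districts *close* if their distance is at most $2k/n$. We claim that, for every cut of one of $nF$ and $(n+1)F$, there is a cut of the other in which every district is close to some district of the given cut.

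First take a cut $P_1,\dots,P_n$ of $nF$. The average over $j$ of $\sum_{s:F_s>0}P_{j,s}/F_s$ is at most $k$, so some district satisfies $P_j\le kF$. Duplicating it gives a cut of $nF+P_j\le(n+k)F$. Since $(n+1)F\ge(1-k/n)(nF+P_j)$, part 1 of Lemma 1 gives the required cut of $(n+1)F$.

Next take a cut of $(n+1)F$ and delete any district $Q$. Since $nF\ge\frac n{n+1}((n+1)F-Q)$, part 1 of Lemma 1 gives the required cut of $nF$. This proves the claim.

Now let $P$ and $Q$ be close districts in cuts of $nF$ and $(n+1)F$, respectively. Put $F'=(nF-P)/(n-1)$. Then $\|F-F'\|\le2/(n-1)$, and
$$\big((n+1)F-Q\big)-nF'=(F-F')+(P-Q).$$
Lemma 2 and the definition of $d_{n-1}$ give, for $l=1,2$,
$$
\begin{aligned}
&\big|U(Q)+V^l((n+1)F-Q)-U(P)-V^l((n-1)F')\big|\\
&\qquad\le d_{n-1}+L\Big(\frac{4k}n+\frac2{n-1}\Big)\le d_{n-1}+\frac{6kL}n .
\end{aligned}
$$
By the claim, the cutter can imitate in either game any cut from the other, losing at most this amount whichever district is frozen. Hence $d_n\le d_{n-1}+6kL/n$, and summing gives the result. ∎

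**Proof of Proposition 1.** The case $N=1$ is trivial. For $N\ge2$ and any district $P\le NF$, Lemmas 2 and 3 give
$$|U(P)+V^2(NF-P)-V^2(NF)|\le1+L\|F-P\|+d_{N-1}\le3+2L+6kL\ln N .$$
The result follows from (1). ∎

The proof of Proposition 2 uses two further lemmas. For a population $y$ of integer size, define $h^\pm(y,p)$ in the same way as $H^\pm$, with cuts of $y$ in place of splittings.

**Lemma 4.** *Fix $p\in\mathbb R^k$.*

1. *If $F'\ge(1-\delta)F$ and $F\ge(1-\delta)F'$, then $|H^\pm(F,p)-H^\pm(F',p)|\le2\delta(L+\|p\|_\infty)$.*
2. *Suppose that $y$ has the same support as $F$, that $|y|\to\infty$ through the integers, and that $y/|y|\to F$. Then $h^\pm(y,p)\to H^\pm(F,p)$.*

*Proof.* Part 1 follows from part 1 of Lemma 1, applied in both directions.

For part 2, every cut of $y$ is a splitting of $y/|y|$. So part 1 gives $\limsup h^+(y,p)\le H^+(F,p)$. Conversely, fix a splitting $(\lambda_j,P_j)$ of $F$. Take $n_j$ copies of $P_j$, where $\sum_jn_j=|y|$ and $n_j/|y|\to\lambda_j$. This is a cut of a population $\tilde y$ with the same support as $y$, and $\tilde y_s/y_s\to1$ on that support. Lemma 1 turns it into a cut of $y$ while moving every district by $o(1)$. Hence $\liminf h^+(y,p)\ge H^+(F,p)$. The argument for $h^-$ is symmetric. ∎

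**Lemma 5.** *If $u$ is a subsolution and $u'$ is a supersolution, then $u\le u'$.*

*Proof.* Let $\Lambda>0$ be a Lipschitz constant for both functions, and suppose that $u>u'$ somewhere. Choose $\eta>0$ such that $u(z)-u'(z)-\eta(|z|+|z|^2)>0$ for some $z$. For $0<\varepsilon<1/(2\Lambda)$, consider
$$\Phi(z,z')=u(z)-u'(z')-\eta(|z|+|z|^2)-\frac1\varepsilon\sum_s\Big(\sqrt{z_s}-\sqrt{z'_s}\Big)^2 .$$
Since $(\sqrt{z_s}-\sqrt{z'_s})^2\ge z'_s/2-z_s$, we have $\Phi\to-\infty$ as $|z|+|z'|\to\infty$. So $\Phi$ attains a positive maximum at some $(z,z')$.

The populations $z$ and $z'$ have the same support. Indeed, if exactly one of $z_s$ and $z'_s$ were positive, setting it to zero would raise $\Phi$, because $1/\varepsilon>\Lambda$. The common support $T$ is nonempty, because $\Phi(0,0)=0$.

Put $F=z/|z|$, $F'=z'/|z'|$, and $\rho_s=\sqrt{z_s/z'_s}$ for $s\in T$. Varying $z$ and $z'$ separately on their common face gives $H(F,p)\ge0\ge H(F',p')$, where
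$$p_s=\eta(1+2|z|)+\frac{1-1/\rho_s}\varepsilon,\qquad p'_s=\frac{\rho_s-1}\varepsilon .$$
The vector $p'$ is the gradient of a function that touches the $\Lambda$-Lipschitz function $u'$ from below. Hence $|p'_s|\le\Lambda$, that is, $|\rho_s-1|\le\Lambda\varepsilon$. For small $\varepsilon$ it follows that
$$p_s-p'_s\ge\eta-\frac{(\rho_s-1)^2}{\rho_s\varepsilon}\ge\frac\eta2\quad\text{for all }s\in T .$$
Districts have size one, so $H(F,p)\le H(F,p')-\eta$. Also $F_s/F'_s=1+O(\varepsilon)$ on $T$, so Lemma 4 gives $H(F,p')\le H(F',p')+O(\varepsilon)$. The implied constants depend only on $L$ and $\Lambda$. Thus $0\le O(\varepsilon)-\eta$, which fails for small $\varepsilon$. ∎

**Proof of Proposition 2.** *Step 1: Compactness.* Let $y$ and $y'$ have integer sizes $n\ge n'$, with $n\geq1$. Any $n-n'$ rounds of play from $y$ give party 1 between $0$ and $n-n'$ expected seats. They leave a population $y''$ of size $n'$ with
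$$\|y''-y'\|\le\|y-y'\|+n-n'\le2\|y-y'\| .$$
Lemma 2 and Proposition 1 therefore give
$$|V^1(y)-V^1(y')|\le(1+2L)\|y-y'\|+3+2L+6kL\ln n .\tag{3}$$

Let $Z_N=\{z\in\mathbb R^k_+:N|z|\in\mathbb Z\}$, and define $w_N(z)=V^1(Nz)/N$ on $Z_N$. By (3), these functions are $(1+2L)$-Lipschitz up to an error that vanishes uniformly on bounded sets. The sets $Z_N$ become dense in every face. By the Arzelà–Ascoli argument, every subsequence of $(w_N)$ has a further subsequence that converges, uniformly on bounded sets, to a Lipschitz function $w$ with $w(0)=0$.

*Step 2: Every such limit is a solution.* Suppose that $w-\varphi$ has a local maximum at $z\ne0$ on the face of $z$. Adding a quadratic to $\varphi$, we may assume that the maximum is strict. Put $F=z/|z|$ and $p=\nabla\varphi(z)$.

Let $B$ be a small closed ball around $z$ in its face. Let $z_N$ maximize $w_N-\varphi$ on $Z_N\cap B$; a maximizer exists by Lemma 2. Along the subsequence, $z_N\to z$. Put $y=Nz_N$. Uniformly over districts $P$ and $Q$ with $P+Q\le y$,
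$$V^1(y-P-Q)-V^1(y)\le N\Big(\varphi\big(z_N-\tfrac{P+Q}N\big)-\varphi(z_N)\Big)=-p\cdot P-p\cdot Q+o(1).$$
Substituting this into two rounds of (1) gives
$$0\le\sup_{\text{cuts of }y}\ \min_j\ \{U(P_j)-p\cdot P_j+h^-(y-P_j,p)\}+o(1).$$
By Lemma 4, $h^-(y-P,p)\to H^-(F,p)$ uniformly in $P$, and $h^+(y,p)\to H^+(F,p)$. Hence $H(F,p)\ge0$. At a local minimum the inequalities are reversed, so $w$ is also a supersolution.

*Step 3: Conclusion.* By Lemma 5, (2) has at most one solution. So the whole sequence $(w_N)$ converges to it, and the comparison claims follow. For $t>0$, the function $z\mapsto w(tz)/t$ is also a solution, so $w$ is homogeneous of degree one. Since $\Delta\subset Z_N$, we have $V^1(NF)/N\to w(F)=v(F)$ uniformly. Proposition 1 gives the same limit for $V^2$. ∎

**Proof of Proposition 3.** Let $t(z)=|z|\,\overline U(z/|z|)$ and $u(z)=t(z)^2/(2|z|)$, with $t(0)=u(0)=0$. The function $t$ is concave and homogeneous. By part 2 of Lemma 1, $\overline U$ is Lipschitz, and hence so is $u$. We show that $u$ is a subsolution.

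Suppose that $u-\varphi$ has a local maximum at $z$ on its face, with $\varphi(z)=u(z)$. Put $F=z/|z|$, $\alpha=\overline U(F)$, and $p=\nabla\varphi(z)$. If $\alpha=0$, then $U$ and $u$ vanish on the face, so $p=0$ and $H(F,p)=0$.

Suppose that $\alpha>0$. The $C^1$ function $y\mapsto\sqrt{2|y|\varphi(y)}$ touches $t$ from above at $z$. Its gradient $q$ at $z$ is therefore a supergradient of $t$ on the face, and $p_s=\alpha q_s-\alpha^2/2$. Homogeneity gives $q\cdot F=\alpha$, and $q\cdot P\ge t(P)\ge U(P)$ for every district $P$ in the face.

Consequently, every district in a splitting that attains $\overline U(F)$ satisfies $q\cdot P=U(P)$. For these districts,
$$U(P)-p\cdot P=(1-\alpha)U(P)+\alpha^2/2\ge\alpha^2/2 .$$
So $H^+(F,p)\ge\alpha^2/2$. In any splitting, the largest net payoff is at least the average one, which is at least $-p\cdot F=-\alpha^2/2$. So $H^-(F,p)\ge-\alpha^2/2$.

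Thus $H(F,p)\ge0$, and Proposition 2 gives $v\ge\overline U^2/2$. Applying this to $1-U$, with the parties exchanged, gives the second bound. ∎

**Proof of Proposition 4.** Divide $[0,1]$ into $k$ equal intervals. Let $U_k(P)$ be the value of $U$ after each voter in $P$ is moved to the midpoint of her interval. Then $|U-U_k|\le L/(2k)$, so replacing $U$ by $U_k$ changes $V^i(NF)$ by at most $NL/(2k)$.

Any cut or splitting of the interval masses can be implemented by dividing each interval's voters proportionally. The game with payoff $U_k$ is therefore a $k$-type game, and its Lipschitz constant is at most $L/2$. Proposition 1 gives
$$|V^1(NF)-V^2(NF)|\le NL/k+3+L+3kL\ln N .$$
Taking $k$ of order $\sqrt{N/\log N}$ proves the first claim.

For every $k$, the sequences $V^i(NF)/N$ stay within $L/(2k)$ of sequences with a common limit, by Proposition 2. They therefore have a common limit themselves. The envelopes of $U$ and $U_k$ also differ by at most $L/(2k)$, so the bounds of Proposition 3 carry over. ∎

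## B. Proofs for Sections 5 and 6

**Proof of Proposition 5.** By convexity and symmetry, $U'(0)=U'(1)<1<U'(1/2)$. The ratio $U(x)/x$ increases on $(0,1/2]$, is still increasing at $1/2$, and is decreasing at $1$. Strict concavity on $[1/2,1]$ then gives a unique maximizer $1-\mu\in(1/2,1)$, with $U'(\mu)=U'(1-\mu)=c\in(1,2)$. By the definition of $c$ and symmetry,
$$1-c(1-x)\le U(x)\le cx .\tag{4}$$
The left inequality binds at $\mu$ and $1$. The right inequality binds at $0$ and $1-\mu$. Hence $\overline U(m)=cm$ on $[0,1-\mu]$. Likewise $\underline U(m)=1-c(1-m)$ on $[\mu,1]$, while $\underline U=U$ on $[0,\mu]$.

Let $v$ now denote the function in the statement. We verify that $w(z)=|z|\,v(z_1/|z|)$ solves (2).

On $(0,\mu]$, differentiation gives
$$mv'(m)=2v(m)-U(m).\tag{5}$$
Since $U(\mu)=1-c(1-\mu)$, the left derivative at $\mu$ is $c$. So $v$ is $C^1$ on $(0,1)$. Differentiating (5) gives $(v'/m)'=-U'/m^2$, and hence
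$$v'(m)=m\Big(\frac c\mu+\int_m^\mu\frac{U'(x)}{x^2}\,dx\Big).$$
The expression on the right is a weighted average of $c$ and the values of $U'$ on $[m,\mu]$. Therefore
$$0\le U'(m)\le v'(m)<c\quad\text{for }0<m<\mu .\tag{6}$$
By (5) and (6), $v(m)\to0$ as $m\to0$, and $w$ is Lipschitz. On the two one-type faces, (2) holds because $v(0)=U(0)$ and $v(1)=U(1)$.

Fix $m\in(0,1)$. At the prices $\nabla w$, the net payoff from a district $x$ is
$$g(x)=U(x)-v(m)-v'(m)(x-m).$$
Every splitting of $m$ has a district weakly on each side of $m$, and any two districts that straddle $m$ form a splitting. Hence
$$H^+=\min\Big\{\max_{x\le m}g,\ \max_{x\ge m}g\Big\},\qquad H^-=\max\Big\{\min_{x\le m}g,\ \min_{x\ge m}g\Big\}.$$

Suppose that $m\in[\mu,1-\mu]$. By (4), $|g|\le(c-1)/2$. The upper bound is attained at $0$ and $1-\mu$, and the lower bound at $\mu$ and $1$. Both pairs straddle $m$, so $H^+=(c-1)/2=-H^-$.

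Suppose that $m<\mu$. By (6) and convexity, $g$ is nonincreasing on $[0,m]$. Moreover, $g(1-\mu)-g(0)=(c-v'(m))(1-\mu)>0$. So $H^+=g(0)$ and $H^-=g(m)$. By (5),
$$H=mv'(m)+U(m)-2v(m)=0 .$$

The case $m>1-\mu$ is symmetric. Thus $w$ solves (2), and Proposition 2 identifies $v$ as the limit seat share.

Finally, on $[\mu,1-\mu]$ the geometric target is $(cm+1-c(1-m))/2=v(m)$. On $(0,\mu)$, (5) and (6) give
$$v(m)=\frac{mv'(m)+U(m)}2<\frac{cm+U(m)}2,$$
and the right side is the target. ∎

**Proof of Proposition 6.** Consider party 1; the argument for party 2 is symmetric. Party 1 wins a strict majority of the statewide vote exactly when $r<r^*(F)$. Define the *score* of a nonzero population as party 1's vote share in it at the shock $r^*(F)$. The initial score is $1/2$.

Let party 1 always propose identical districts and always freeze a district with the lowest score. Under this strategy, the score of the remaining population never falls. So every district frozen from one of party 1's cuts has a score of at least $1/2$, and so does the last district. Party 1 wins all of these districts whenever $r<r^*(F)$.

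Party 1 makes at least $\lceil N/2\rceil$ cuts, unless $N$ is odd and it moves second. In that case it makes $(N-1)/2$ cuts, and the last district comes from party 2's cut and supplies one more seat. ∎
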